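\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sa}{\hat S_\alpha}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rek}{Remark}

\title{Thresholding Tyler's M-Estimator Beyond the Proportional Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse $p\times p$ shape matrix $S$ of an elliptical distribution can be estimated from $n$ samples by thresholding Tyler's M-estimator or its regularized variant. The known guarantees require $p$ and $n$ to be comparable. We prove an entrywise error bound of order $\sqrt{\log p/n}+\min(1+\alpha,\|S\|)/p$ whenever this quantity is at most $1/\log n$. It holds for every shape matrix and every regularization parameter $\alpha$ for which the estimator exists, with constants that depend on none of $n,p,\alpha,S$. For an explicit choice of $\alpha$, thresholding attains the Gaussian minimax rate whenever $\log p\le cn$, with no bound on $\|S\|$. The unregularized estimator attains this rate for all $n>p$, including $n=p+1$. We also show that the second term of the bound is a true bias, and that the level $1/\log n$ cannot be raised in general.
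\end{abstract}

\section{Introduction}

Many multivariate procedures use the covariance matrix only up to scale. For elliptical data this information is carried by the shape matrix $S$, which is defined even when the data have no moments. If the dimension $p$ is not small compared with the sample size $n$, some structure is needed to estimate it. For sub-Gaussian data with rows of the covariance in an $\ell_q$ ball of radius $s_p$, thresholding the sample covariance gives a spectral norm error of order $s_p(\log p/n)^{(1-q)/2}$ \citep{BL}. This rate is minimax when $p\ge n^{a}$ for some $a>1$ \citep{CZ}.

For heavy tailed data, \citet{GLN} proposed to threshold instead the M-estimator of \citet{Tyler} (TME), or its regularized variant with parameter $\alpha$. They obtained the same rate in the limit $p/n\to\gamma$. For the TME they assumed $\gamma\in(0,1)$. For the regularized TME they assumed $\|S\|\le s_{\max}$ and a fixed $\alpha>\gamma-1+s_{\max}(1+\sqrt\gamma)^2$. They left open the case $p=n^a$, in which $\alpha$ must diverge, and the case of unbounded $\|S\|$.

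This paper settles both cases. Our results, stated in Section~\ref{sec:main}, are as follows. First, Theorem~\ref{thm:main} bounds the entrywise error of the regularized TME by a constant times
\[
\sqrt{\frac{\log p}{n}}+\frac{\min(1+\alpha,\|S\|)}{p}.
\]
It applies to every $S$ and to the whole range of $\alpha$ in which the estimator exists. Second, Theorem~\ref{thm:tme} shows that the TME has error $O(\sqrt{\log p/n})$ for all $n>p$. Third, Theorem~\ref{thm:sparse} deduces the rate $s_p(\log p/n)^{(1-q)/2}$ for the thresholded estimators, for $p$ up to $e^{cn}$. Finally, Theorem~\ref{thm:lower} shows that the bias term above is attained. It also shows that the mild side conditions of Theorem~\ref{thm:main} cannot simply be dropped.

The TME is a weighted sample covariance, and earlier proofs show that all of its weights are within $O(\sqrt{\log n/n})$ of a constant. This is false in our range. For example, when $n=p+1$ the weights are proportional to squares of independent Gaussians. Our proof, in Section~\ref{sec:proof}, has three ingredients. The first is a duality that inverts the weights, and exchanges the edge of the existence range with the case of strong regularization. The second is a pair of linear inequalities for the weights, governed by a stochastic matrix that mixes in one step. The third shows that the fluctuations of the weights average out in each entry of the estimator.

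The closest work after \citet{GLN} is that of \citet{RKN}. They proved concentration of the weights of the TME and the regularized TME for several non-elliptical families, and applied it to thresholding. They also repaired a gap in the earlier analysis of \citet{ZCS}. Their constants depend on $p/n$ and, in the regularized case, on the population matrix. Our proofs use neither of these concentration results. \citet{FM} and \citet{LR} bounded the relative spectral error of the unregularized TME when $n$ exceeds a large multiple of $p$, and we use the latter bound when $n>p^2$.

Some of our ideas have precedents. Comparing the extreme weights is a device of \citet{CPS} and \citet{CM}. For $\alpha=0$ our duality is the Naimark complement, used for equal-norm frames by \citet{CC}. A bias of order $S^2/p$ is known for the spatial sign covariance matrix, which corresponds to $\alpha=\infty$, in the proportional regime \citep{LWYZ,ESD}. Other robust estimators are known to attain the sparse rate when $p\gg n$ \citep{ABFL}; our subject is Tyler's estimator itself.

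\section{Problem Setting}

\paragraph{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. For $x\in\R^n$, let $\bar x=\frac1n\sum_i x_i$ and $\|x\|_{(k)}=(\frac1n\sum_i|x_i|^k)^{1/k}$. Powers and products of vectors are taken coordinatewise.

\paragraph{Elliptical Distribution and its Shape Matrix}
We observe $n$ independent vectors $x_i=u_iS^{1/2}\theta_i\in\R^p$, $p\ge2$. Here $\theta_i$ is uniform on the unit sphere, $u_i$ is a nonzero scalar, and the shape matrix $S$ is positive definite with $\tr S=p$. An unknown location can be removed by differencing disjoint pairs of samples, as in \citet{GLN}. We measure entrywise error on the scale of the individual coordinates:
\[
\err(\hat S)=\max_{j,k}\frac{|\hat S_{jk}-S_{jk}|}{\sqrt{S_{jj}S_{kk}}}.
\]

\paragraph{Approximate Sparsity}
For $0\le q\le1$, let $\mathcal U(q,s_p,M)$ be the class of positive definite matrices with $S_{jj}\le M$ and $\sum_k|S_{jk}|^q\le s_p$ for all $j$, where $0^0=0$.

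\paragraph{Problem Statement}
We ask for which $n,p,\alpha$ and $S\in\mathcal U(q,s_p,M)$ the thresholded TME has spectral norm error $O(s_p(\log p/n)^{(1-q)/2})$.

\section{Sparse Shape Matrix Estimation}\label{sec:main}

\subsection{TME, its Regularized Variant and Thresholding}

Put $m=p/(1+\alpha)$, and call $\alpha\ge0$ \emph{admissible} if $m<n$. This means that either $\alpha>\max(0,p/n-1)$, or $\alpha=0$ and $n>p$. For admissible $\alpha$ the equation
\begin{equation}\label{eq:tme}
\hat\Sigma=\frac mn\sum_{i=1}^n\frac{x_ix_i^T}{x_i^T\hat\Sigma^{-1}x_i}+\frac{\alpha}{1+\alpha}I
\end{equation}
almost surely has a positive definite solution. It is unique if $\alpha>0$, and unique up to scale if $\alpha=0$ \citep{KT,PCQ,SBP}. The estimator of \citet{GLN} is $\tau_t(\Sa)$, where
\[
\Sa=p\,\frac{\hat\Sigma-\frac{\alpha}{1+\alpha}I}{\tr(\hat\Sigma-\frac{\alpha}{1+\alpha}I)}
\]
and $\tau_t$ sets to zero all entries of absolute value at most $t$.

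\subsection{Accuracy of the Thresholded TME}

In the next three theorems $\nu\ge1$ is arbitrary.

\begin{thm}\label{thm:main}
There is a constant $C=C(\nu)$ with the following property. Let $S$ be any shape matrix, let $\alpha$ be admissible, and put
\[
\delta=\sqrt{\frac{\log p}{n}}+\frac{\min(1+\alpha,\|S\|)}{p}.
\]
Suppose that $\delta\le1/C$ and that at least one of the following holds:
\[
{\rm(H1)}\ \log p\le\sqrt n,\qquad
{\rm(H2)}\ \delta\le1/\log n,\qquad
{\rm(H3)}\ \log^3n\le m\le n-\log^3n .
\]
Then $\err(\Sa)\le C\delta$ with probability at least $1-n^{-\nu}$.
\end{thm}

\begin{thm}\label{thm:tme}
There is a constant $C=C(\nu)$ such that for all $n>p$ with $n\ge C$ and every shape matrix, $\err(\hat S_0)\le C\sqrt{\log p/n}$ with probability at least $1-p^{-\nu}$.
\end{thm}

\begin{thm}\label{thm:sparse}
For $\gamma\ge1$ there is a constant $C=C(\nu,\gamma)$ with the following property. Let $n\ge C$ and $S\in\mathcal U(q,s_p,M)$, and suppose that one of the following holds:
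\begin{enumerate}
\item[(i)] $\alpha=0$ and $n>p$;
\item[(ii)] $1+\alpha=\max(1,2p/n)$ and $\log p\le n/C$;
\item[(iii)] $\alpha$ is admissible, $\min(1+\alpha,\|S\|)\le\gamma p\sqrt{\log p/n}$, and $\log p\le n/(C\log^2n)$.
\end{enumerate}
Then with probability at least $1-\min(n,p)^{-\nu}$, for all $t\ge CM\sqrt{\log p/n}$,
\[
\|\tau_t(\Sa)-S\|\le\tfrac32\,s_p\,t^{1-q}.
\]
\end{thm}

\begin{rek}
If $p/n\to\gamma_0\in(0,\infty)$ and $\alpha$ is fixed and admissible, then (iii) eventually holds for every $S$. Thus both main theorems of \citet{GLN} are special cases. Their Remark~1 suggests that $\alpha$ should grow with $\|S\|$, but this is not needed.
\end{rek}

\begin{rek}
Matrices in $\mathcal U(q,s_p,M)$ satisfy $\|S\|\le M^{1-q}s_p$. Suppose that $p\ge n$ and that the target rate $s_p(\log p/n)^{(1-q)/2}$ is at most one. Then the middle condition of (iii) holds with $\gamma=M$ for every admissible $\alpha$.
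\end{rek}

\begin{rek}
\citet[Theorem 2]{CZ} proved the lower bound $s_p(\log p/n)^{(1-q)/2}$ on the root mean squared error for Gaussian data. They assumed $q<1$, $p\ge n^a$ with $a>1$, and $s_p=O(n^{(1-q)/2}(\log p)^{-(3-q)/2})$, where their radius does not count the diagonal. Their least favorable matrices have unit diagonal, so they are shape matrices. Case (ii) gives the matching rate, in probability, in the regime where this lower bound is proved.
\end{rek}

\subsection{Limits of the Guarantees}

One would like Theorem~\ref{thm:main} to hold without its second term, or at least under the single assumption $\delta\le1/C$. Both statements are false.

\begin{thm}\label{thm:lower}
Let $n,p\to\infty$.
\begin{enumerate}
\item[(a)] Let $S$ be the identity, except that the off-diagonal entries of its leading $k\times k$ block equal $1/2$. Put $s=\|S\|=(k+1)/2$. Suppose that $\log p\le\sqrt n$, $s\to\infty$, $s=o(\min(\alpha,p))$ and $\sqrt{\log p/n}=o(s/p)$. Then for all $t\le1/4$,
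\[
\err(\Sa)\ge(1-o_P(1))\frac sp,\qquad \|\tau_t(\Sa)-S\|\ge(2-o_P(1))\frac{s^2}{p}.
\]
\item[(b)] Suppose that $n/\log^2n=o(\log p)$ and $\log p=o(n)$. There are diagonal shape matrices and admissible $\alpha$ such that $\delta\to0$ and $\err(\Sa)/\delta\to\infty$ in probability.
\end{enumerate}
\end{thm}

In (a) we have $\delta\sim s/p$, so the bound of Theorem~\ref{thm:main} is attained. Also $S\in\mathcal U(0,k,1)$ and $k\sqrt{\log p/n}=o(s^2/p)$, so the thresholded estimator misses the target rate. In (b), $\delta\log n$ may diverge arbitrarily slowly, so the level $1/\log n$ in (H2) has the right order.

\section{Preliminaries}

Eq.~\eqref{eq:tme} is unchanged when the samples are multiplied by nonzero scalars. We therefore assume from now on that the data matrix is $X=S^{1/2}G$, where $G$ is a $p\times n$ standard Gaussian matrix.

Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $\nu$. In the proof of Theorem~\ref{thm:main} we may assume that $\delta$ is small, and hence that $n$ is large. We write w.h.p.\ for ``with probability at least $1-Cn^{-\nu-1}$''. Put
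\[
L=(\nu+5)\log(np),\qquad \eps=\sqrt{L/n}.
\]
Considering $n\le p^4$ and $n>p^4$ separately, and using $\|S\|\ge1$, we get
\begin{equation}\label{eq:eps}
\eps\le C(\sqrt{\log p/n}+1/p)\le C\delta .
\end{equation}

The following facts are standard. For (a) see \citet[Chapter 5]{Meckes}. Part (b) follows from the Hanson--Wright inequality \citep{RV} on writing $\theta$ as a normalized Gaussian vector.

\begin{lem}\label{lem:conc}
(a) Let $f$ be a 1-Lipschitz function on the unit sphere of $\R^N$. Alternatively, let $f$ be 1-Lipschitz in Frobenius norm on the orthogonal group $O(N)$, $N\ge3$, and unchanged by flipping the sign of a column. Under the uniform measure, $\Pr(|f-\E f|>t)\le2e^{-cNt^2}$.

(b) Let $\theta$ be uniform on the unit sphere of a subspace of $\R^n$ with dimension $N\ge n-2$ and orthogonal projection $\Pi$. Fix a symmetric matrix $\Gamma$, a vector $w$ and $1\le t\le cn$. With probability at least $1-Ce^{-t}$,
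\[
\Big|\theta^T\Gamma\theta-\frac{\tr(\Pi\Gamma)}N\Big|\le C\,\frac{\|\Gamma\|_F\sqrt t+\|\Gamma\|t}{n},\qquad |w^T\theta|\le C\|w\|\sqrt{t/n}.
\]
\end{lem}

Let $\mathcal W$ consist of the $p^2$ vectors $e_j$ and $e_j/\sqrt{S_{jj}}\pm e_k/\sqrt{S_{kk}}$, $j<k$. Part (b) of the next lemma is the argument of \citet{BL}.

\begin{lem}\label{lem:polar}
(a) If $W$ is symmetric and $|w^TWw/w^TSw-1|\le\epsilon\le1/2$ for all $w\in\mathcal W$, then $\err(pW/\tr W)\le4\epsilon$.

(b) If $S\in\mathcal U(q,s_p,M)$, $\hat S$ is symmetric and $t\ge2M\err(\hat S)$, then $\|\tau_t(\hat S)-S\|\le\frac32s_pt^{1-q}$.
\end{lem}

\begin{proof}
(a) Polarization gives $\err(W)\le\epsilon$. Hence $|\tr W/p-1|\le\epsilon$, and the claim follows because $|S_{jk}|\le\sqrt{S_{jj}S_{kk}}$.

(b) A retained entry has $|S_{jk}|>t/2$ and error at most $t/2$. A discarded entry has error $|S_{jk}|\le3t/2$. In both cases the error is at most $|S_{jk}|^q(3t/2)^{1-q}$. The spectral norm of a symmetric matrix is at most its largest absolute row sum.
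\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has four steps: (i) describing the weights through an orthogonally invariant $n\times n$ matrix; (ii) bounding the weights; (iii) expanding a weighted quadratic form; and (iv) combining these estimates.

\subsection{Step 1: The weights and their duality}

Let $K=X^TX$ and $A=X^T(XX^T+\lambda I)^{-1}X$, where $\lambda$ is chosen so that $\tr A=m$. If $\alpha>0$, there is a unique such $\lambda>0$ because $m<\min(n,p)$, and $A=K(K+\lambda I)^{-1}$. If $\alpha=0$, then $\lambda=0$ and $A$ is the projection onto the row space of $X$.

Multiplying Eq.~\eqref{eq:tme} by a suitable scalar gives a positive matrix $D=\diag(d_1,\dots,d_n)$ with
\begin{equation}\label{eq:W}
d_i\,x_i^T(XDX^T+\lambda I)^{-1}x_i=\frac mn,\qquad \Sa=\frac{pW}{\tr W},\quad\text{where } W=\frac{XDX^T}{n\bar d}.
\end{equation}
With $Y=(XX^T+\lambda I)^{-1/2}X$ we have $A=Y^TY$ and
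\[
X^T(XDX^T+\lambda I)^{-1}X=Y^T\big(I+Y(D-I)Y^T\big)^{-1}Y=A(I-A+DA)^{-1}.
\]
For any $0\preceq A\preceq I$, say that a positive diagonal matrix $D$ \emph{balances} $A$ if all diagonal entries of $DA(I-A+DA)^{-1}$ equal $\tr A/n$. Thus the weights in Eq.~\eqref{eq:W} balance $A$. If $A$ is a projection, this property is unaffected by rescaling $D$.

\begin{lem}\label{lem:dual}
$D$ balances $A$ if and only if $D^{-1}$ balances $I-A$.
\end{lem}

\begin{proof}
We have
\[
I-DA(I-A+DA)^{-1}=D\Big[D^{-1}(I-A)\big(A+D^{-1}(I-A)\big)^{-1}\Big]D^{-1},
\]
and conjugation by $D$ preserves the diagonal.
\end{proof}

The law of $X$ is invariant under right multiplication by orthogonal matrices. We may therefore write $X=X_0O^T$, where $X_0^TX_0$ is diagonal and $O$ is Haar distributed on $O(n)$ and independent of $X_0$. Then $A=OhO^T$, with $h$ a diagonal matrix determined by $X_0$. For a fixed $w\neq0$,
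\begin{equation}\label{eq:quad}
w^TWw=\frac{\|X^Tw\|^2}{n}\cdot\frac{z^TDz}{\bar d},\qquad z=\frac{X^Tw}{\|X^Tw\|}=Oy,
\end{equation}
where the unit vector $y$ is also determined by $X_0$. We shall condition on $X_0$ and work with $(A,D)$ if $m\le n/2$, and with $(I-A,D^{-1})$ otherwise.

\subsection{Step 2: Bounds on the weights}

In Steps 2 and 3, $h$ is any fixed diagonal matrix with $0\preceq h\preceq I$ and $\kappa=\tr h/n\in(0,1/2]$. The matrix $O$ is Haar distributed with columns $o_a$, $A=OhO^T$, and $D$ is any matrix that balances $A$. Put $\ell_i=1/d_i$ and
\[
r=\frac{\tr h}{\|h\|}\ge\max(1,\kappa n),\qquad \zeta_i=\frac{A_{ii}}\kappa,\qquad \eta=\|\zeta-1/\zeta\|_{(4)},\qquad \rho_i=\frac{A_{ii}(1-\kappa)}{(1-A_{ii})\kappa}.
\]
Let $V=Oh^{1/2}$, with rows $v_i^T$, and let
\[
B=I-h+V^TDV=I+V^T(D-I)V,\qquad R=B^{-1}.
\]
Since $VRV^T=A(I-A+DA)^{-1}$, the balancing condition reads
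\begin{equation}\label{eq:bal}
v_i^TRv_i=\kappa\ell_i,\qquad i=1,\dots,n.
\end{equation}

Let $f_i=(A-A^2)_{ii}=v_i^T(I-h)v_i$. If $A$ is not a projection, put $\omega_i=f_i/\sum_jf_j$. If it is, put $\omega_i=1/n$ and rescale $D$ so that $\bar d=1$. Define the stochastic matrix
\[
P_{ij}=\frac{A_{ij}^2\mathbf 1\{j\ne i\}+f_i\omega_j}{A_{ii}(1-A_{ii})}.
\]
The following lemma is deterministic.

\begin{lem}\label{lem:linear}
Suppose that $0<A_{ii}<1$ for all $i$. Then
\begin{gather}
\sum_j\omega_jd_j\ge1,\qquad\sum_j\omega_j\ell_j\ge1,\label{eq:mean}\\
\rho_id_i\le\sum_jP_{ij}d_j,\qquad \ell_i/\rho_i\le\sum_jP_{ij}\ell_j,\label{eq:lin}\\
\tr(hR)=\kappa n\bar\ell,\qquad\|R-I\|_F\le\kappa n(1+\bar\ell).\label{eq:nuc}
\end{gather}
\end{lem}

\begin{proof}
By Eq.~\eqref{eq:bal}, $\tr(RV^TDV)=\kappa n=\tr h$. Since $V^TDV=B-(I-h)$, this says that $\tr((I-h)(I-R))=0$. As $I-R\preceq B-I=V^T(D-I)V$, we get $\sum_if_i(d_i-1)\ge0$. Replacing $(A,D)$ by $(I-A,D^{-1})$ leaves $f_i$ unchanged, so Lemma~\ref{lem:dual} gives $\sum_if_i(\ell_i-1)\ge0$. This proves Eq.~\eqref{eq:mean} unless $A$ is a projection. In that case it follows from $\bar d=1$ and Jensen's inequality.

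Next, by the Cauchy--Schwarz inequality,
\[
A_{ii}^2\le(v_i^TRv_i)(v_i^TBv_i)=\frac\kappa{d_i}\Big(f_i+\sum_jA_{ij}^2d_j\Big).
\]
Multiply by $d_i/\kappa$, move the term $j=i$ to the left, and divide by $A_{ii}(1-A_{ii})$. Using $f_i\le f_i\sum_j\omega_jd_j$ gives the first inequality of Eq.~\eqref{eq:lin}. The second follows by duality, which preserves $P$ and inverts $\rho_i$.

Summing Eq.~\eqref{eq:bal} gives $\tr(hR)=\kappa n\bar\ell$. Finally, $R-I=R^{1/2}hR^{1/2}-R^{1/2}V^TDVR^{1/2}$ is a difference of positive semidefinite matrices with traces $\kappa n\bar\ell$ and $\kappa n$.
\end{proof}

Call a probability vector $\pi\in\R^n$ \emph{spread} if $\|n\pi\|_{(3)}\le C_0$ and $\sum_{j\in J}\pi_j\ge c_0$ for every set $J$ with $|J|\ge n/2$. Here $c_0,C_0$ are absolute constants. Convex combinations of spread vectors are spread. Let $r_0$ be a sufficiently large constant. The next lemma, proved in Appendix~\ref{app:haar}, collects the properties of $O$ that we need. Its constants do not depend on $r_0$.

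\begin{lem}\label{lem:haar}
W.h.p.\ the following event $\mathcal G$ occurs.
\begin{enumerate}
\item[(G1)] Each $o_a^2$ is spread, and $\max_{i,a}O_{ia}^2\le C\log n/n$. For each $i$, the vector $(A_{ij}^2\mathbf 1\{j\neq i\})_j$ is a multiple of a spread vector.
\item[(G2)] For all $a\ne b$, up to errors $O(\eps)$, we have $n\sum_iO_{ia}^4=3$, $n\sum_iO_{ia}^2O_{ib}^2=1$ and $n\sum_iO_{ia}^3O_{ib}=0$.
\item[(G3)] For all $i$, $0<A_{ii}\le3/4$ and $|\zeta_i-1|\le C(\sqrt{\log n/r}+\log n/r)$.
\item[(G4)] If $r\ge r_0$, then $\eta\le Cr^{-1/2}$ and $\min_i\zeta_i\ge\frac12n^{-C/r}\ge n^{-1/10}$.
\end{enumerate}
Moreover, if $r\ge r_0$ then $\E\eta^4\le C(\|h\|_F/\tr h)^4$.
\end{lem}

The vectors $\omega$ and $\zeta/n$ are convex combinations of the $o_a^2$. Hence on $\mathcal G$ they are spread, and so is every row of $P$. Also $\rho_i-1=(\zeta_i-1)/(1-A_{ii})$ and $1/\rho_i-1=(1/\zeta_i-1)/(1-\kappa)$, so on $\mathcal G$
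\begin{equation}\label{eq:rho}
|\rho_i-1|+|1/\rho_i-1|\le4|\zeta_i-1/\zeta_i|.
\end{equation}

\begin{lem}\label{lem:weights}
The following hold on $\mathcal G$.

(a) If $r\ge r_0$, then $\rho_id_i=1+O(\eta)$ for all $i$. Moreover, $\|d-1\|_{(4)}+\|\ell-1\|_{(4)}\le C\eta$ and $\|R-I\|_F\le C\|h\|$.

(b) For every value of $r$, $\bar\ell\ge c$ and $\|R-I\|_F\le C\bar\ell$.
\end{lem}

\begin{proof}
(a) Let $\sigma_i=\rho_id_i$, and let $\mu$ be a median of these numbers. By Eq.~\eqref{eq:rho} and Cauchy--Schwarz, every spread vector $\pi$ satisfies
\begin{equation}\label{eq:avg}
\sum_j\pi_j\big(|\rho_j-1|+|1/\rho_j-1|\big)\le4C_0\eta .
\end{equation}
Each row of $P$ gives mass at least $c_0$ to $\{j:\sigma_j\le\mu\}$. Hence Eq.~\eqref{eq:lin} yields
\[
\sigma_i\le\sum_jP_{ij}\sigma_j/\rho_j\le(1-c_0)\sigma_{\max}+c_0\mu+4C_0\eta\,\sigma_{\max}.
\]
By (G4), $\eta$ is small when $r_0$ is large. Taking the maximum over $i$ gives $\sigma_{\max}\le\mu(1+C\eta)$. The second inequality of Eq.~\eqref{eq:lin} gives $1/\sigma_{\min}\le(1+C\eta)/\mu$ in the same way. Then Eqs.~\eqref{eq:mean} and \eqref{eq:avg} give $1\le\mu(1+C\eta)$ and $1\le(1+C\eta)/\mu$. Therefore $\sigma_i=1+O(\eta)$. The bounds on $d-1$ and $\ell-1$ follow from Eq.~\eqref{eq:rho}.

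The matrix $B$ is the compression of $\diag(I,D)$ by the isometry $\binom{(I-h)^{1/2}}{V}$. The inverse of a compression of a positive definite matrix is at most the compression of its inverse \citep[Chapter 2]{Bhatia}. Together with $B^{-1}\succeq2I-B$, this gives
\begin{equation}\label{eq:sandwich}
-V^T(D-I)V\preceq R-I\preceq V^T(D^{-1}-I)V .
\end{equation}
For $\Delta=d-1$ or $\Delta=\ell-1$,
\[
\|V^T\diag(\Delta)V\|_F^2=\sum_{i,j}A_{ij}^2\Delta_i\Delta_j\le\sum_i\Delta_i^2(A^2)_{ii}\le\|h\|\,\kappa n\,\|\Delta\|_{(4)}^2\|\zeta\|_{(2)}\le\frac{C\|h\|\kappa n}{r}=C\|h\|^2 .
\]
By Weyl's monotonicity theorem, the positive eigenvalues of $R-I$ are dominated by those of the right side of Eq.~\eqref{eq:sandwich}, and the negative ones by those of the left side. Hence $\|R-I\|_F\le C\|h\|$.

(b) For $r\ge r_0$ this follows from (a). If $r<r_0$, then $\kappa n<r_0$, so by Eq.~\eqref{eq:nuc} it suffices to show that $\bar\ell\ge c$. Suppose that $\bar\ell\le1$. Then $\|R\|\le1+2r_0$, so $\ell_i\le C\zeta_i$ by Eq.~\eqref{eq:bal}, and $\|\ell\|_{(3)}\le C$. By Eq.~\eqref{eq:mean} and H\"older's inequality,
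\[
1\le\sum_i\omega_i\ell_i\le C_0\|\ell\|_{(2)}\le C_0\,\bar\ell^{\,1/4}\|\ell\|_{(3)}^{3/4}\le C\bar\ell^{\,1/4}.\qedhere
\]
\end{proof}

\subsection{Step 3: Weighted quadratic forms}

Fix a unit vector $y$ and put
\[
z=Oy,\qquad\xi_i=nz_i^2-1,\qquad\beta=\frac{z^TAz}{\tr A}=\frac{y^Thy}{\tr h}\le\frac1r,\qquad\eps_1=\eps+\eps^2\log n .
\]
Note that $\sum_i\xi_i=0$ and $z^TDz-\bar d=\frac1n\sum_i\xi_id_i$.

\begin{lem}\label{lem:form}
On $\mathcal G$, outside an event of probability at most $Cn^2e^{-L}$,
\begin{equation}\label{eq:first}
\frac1n\sum_i\xi_i\ell_i=2\beta+O\big(\eps_1+(\beta+\eps_1)\|R-I\|_F\big).
\end{equation}
If $r\ge r_0$, then also
\begin{equation}\label{eq:second}
\Big|\frac1n\sum_i\xi_i(d_i+\ell_i)\Big|\le C\eta^2+C\eps^2\max_i(\zeta_i+1/\zeta_i).
\end{equation}
\end{lem}

\begin{proof}
Let $\Xi=O^T\diag(\xi)O$. We first show that
\begin{equation}\label{eq:Xi}
\Xi_{ab}=2y_ay_b+O(\eps_1)\qquad\text{for all }a,b .
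\end{equation}
We have $\Xi_{ab}=z^T\Gamma z-\mathbf 1\{a=b\}$, where $\Gamma=n\diag(o_ao_b)$ has trace $n\mathbf 1\{a=b\}$. Condition on columns $o_a,o_b$ that satisfy the bounds of (G1) and (G2). Then $\|\Gamma\|\le C\log n$, and H\"older's inequality gives $\|\Gamma\|_F^2\le Cn$ and $\|\Gamma o_a\|+\|\Gamma o_b\|\le C$.

Write $z=z_1+z_2$, where $z_1$ is the projection of $z$ onto the span of $o_a$ and $o_b$. Then $z_1$ is fixed, and $z_2$ is uniform on a sphere in the orthogonal complement. By Lemma~\ref{lem:conc}(b), with probability at least $1-Ce^{-L}$,
\[
z_2^T\Gamma z_2=\|z_2\|^2\mathbf 1\{a=b\}+O(\eps_1),\qquad z_1^T\Gamma z_2=O(\eps).
\]
By (G2), $z_1^T\Gamma z_1=\|z_1\|^2\mathbf 1\{a=b\}+2y_ay_b+O(\eps)$. Adding these estimates and taking a union bound proves Eq.~\eqref{eq:Xi}.

It follows that $h^{1/2}\Xi h^{1/2}=2h^{1/2}yy^Th^{1/2}+Z$, with $|Z_{ab}|\le C\eps_1\sqrt{h_{aa}h_{bb}}$. In particular $|\tr Z|+\|Z\|_F\le C\eps_1\tr h$. By Eq.~\eqref{eq:bal},
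\[
\frac1n\sum_i\xi_i\ell_i=\frac{\tr(Rh^{1/2}\Xi h^{1/2})}{\tr h}.
\]
Writing $R=I+(R-I)$ and applying Cauchy--Schwarz to the second part gives Eq.~\eqref{eq:first}. This step is deterministic, so the dependence of $R$ on $O$ causes no difficulty.

For Eq.~\eqref{eq:second}, let $\chi_i=d_i+\ell_i-2=-(d_i-1)(\ell_i-1)\ge0$. Lemma~\ref{lem:weights}(a) gives $\|\chi\|_{(2)}\le C\eta^2$ and $\chi_i\le C(\zeta_i+1/\zeta_i)$. By Markov's inequality, the unit vectors $z'$ with $n\sum_i(z_i')^4\le6$ have measure at least $1/2$. Apply Lemma~\ref{lem:conc}(a) to the distance from this set. With probability at least $1-2e^{-L}$, there is such a $z'$ with $\|z-z'\|\le C\eps$. Then
\[
\Big|\frac1n\sum_i\xi_i(d_i+\ell_i)\Big|=\Big|\frac1n\sum_i\xi_i\chi_i\Big|\le\bar\chi+2\sqrt6\,\|\chi\|_{(2)}+2\|z-z'\|^2\max_i\chi_i .\qedhere
\]
\end{proof}

\subsection{Step 4: Concluding the proof}

We return to the matrices $A$ and $D$ of Step 1. The last ingredient, proved in Appendix~\ref{app:beta}, controls $r$ and $\beta$.

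\begin{lem}\label{lem:beta}
(a) W.h.p., $\|A\|/\tr A\le C\delta$.

(b) For fixed $w\ne0$ and $z=X^Tw/\|X^Tw\|$, with probability at least $1-Cne^{-L}$ we have $z^T(I-A)z\le C\eps^2\tr(I-A)$.
\end{lem}

Since $\|X^Tw\|^2/w^TSw$ is $\chi^2_n$ distributed, w.h.p.\ it equals $n(1+O(\eps))$ for all $w\in\mathcal W$. By Eqs.~\eqref{eq:eps} and \eqref{eq:quad} and Lemma~\ref{lem:polar}(a), it remains to show that w.h.p.
\begin{equation}\label{eq:goal}
z^TDz/\bar d=1+O(\delta)\qquad\text{for all }w\in\mathcal W .
\end{equation}
As $p^2n^2e^{-L}\le n^{-\nu-1}$, Lemmas~\ref{lem:form} and \ref{lem:beta} hold w.h.p.\ for all $w\in\mathcal W$ at once. Under (H1) or (H2) we have $\eps\log n\le C$, and so $\eps_1\le C\eps$.

\paragraph{Case 1: (H1) or (H2) holds, and $m>n/2$.}
Apply Steps 2 and 3 to $(I-A,D^{-1})$. The numbers $\ell_i$ of those steps are now the weights $d_i$, up to a common factor if $\alpha=0$. By Lemma~\ref{lem:beta}(b), $\beta\le C\eps^2$. Dividing Eq.~\eqref{eq:first} by $\bar\ell$ and using Lemma~\ref{lem:weights}(b) gives Eq.~\eqref{eq:goal}.

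\paragraph{Case 2: (H1) or (H2) holds, and $m\le n/2$.}
Apply Steps 2 and 3 to $(A,D)$. By Lemma~\ref{lem:beta}(a), $1/r\le C\delta$, so $r\ge r_0$. We claim that $\eps\max_i(\zeta_i+1/\zeta_i)\le C$. Under (H1) this holds because $\eps\le Cn^{-1/4}$ and, by (G3) and (G4), the maximum is at most $Cn^{1/10}$. Under (H2) we have $r\ge c\log n$, so the maximum is at most $C$.

Subtracting Eq.~\eqref{eq:first} from the sum in Eq.~\eqref{eq:second}, and using Lemma~\ref{lem:weights}(a), we obtain
\begin{equation}\label{eq:expansion}
z^TDz-\bar d=-2\beta+O(\eps+\beta\|h\|+\eta^2),\qquad\bar d=1+O(\eta).
\end{equation}
Since $\beta+\eta^2\le C/r\le C\delta$, Eq.~\eqref{eq:goal} follows.

\paragraph{Case 3: (H3) holds and (H2) fails.}
Apply Step 2 to whichever of $A$ and $I-A$ has trace at most $n/2$. Then $r\ge\log^3n$. By (G3), (G4), Eq.~\eqref{eq:rho} and Lemma~\ref{lem:weights}(a), $d_i/\bar d=1+O(1/\log n)$ for all $i$. As $1/\log n<\delta$, Eq.~\eqref{eq:goal} holds.

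The total failure probability is at most $Cn^{-\nu-1}\le n^{-\nu}$, which proves the theorem. \qed

\section{Proofs of Theorems~\ref{thm:tme} and \ref{thm:sparse}}

\begin{proof}[Proof of Theorem~\ref{thm:tme}]
If $n\le p^2$, then (H1) holds and the second term of $\delta$ is $1/p\le n^{-1/2}$, so Theorem~\ref{thm:main} applies.

Suppose that $n>p^2$, and let $T$ be the TME of the columns of $G$, with $\tr T=p$. By affine equivariance, $\hat S_0$ is a multiple of $W=S^{1/2}TS^{1/2}$. We use Theorem 1.1 of \citet{LR}: if $\epsilon\le c$ and $n\ge Cp/\epsilon^2$, then $\|I-T^{-1}\|\le\epsilon$ with probability at least $1-e^{-c\epsilon^2n}$. With $t=(\nu+6)\log p$, it gives $\|T-I\|\le C\sqrt{(p+t)/n}$ with probability at least $1-e^{-t}$.

The law of $T$ is invariant under orthogonal conjugation. Hence $w^TWw/w^TSw-1$ has the law of $\theta^T(T-I)\theta$, where $\theta$ is uniform on the sphere and independent of $T$. Given $T$, this function of $\theta$ has mean zero, is bounded by $\|T-I\|$, and is $2\|T-I\|$-Lipschitz. By Lemma~\ref{lem:conc}(a), with probability at least $1-3e^{-t}$ its absolute value is at most
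\[
C\sqrt{(p+t)/n}\,\min(1,\sqrt{t/p})\le C\sqrt{t/n}.
\]
A union bound over $\mathcal W$ and Lemma~\ref{lem:polar}(a) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Lemma~\ref{lem:polar}(b), it suffices to show that $\err(\Sa)=O(\sqrt{\log p/n})$. In case (i), and in case (ii) with $n\ge2p$, this is Theorem~\ref{thm:tme}. In case (ii) with $n<2p$ we have $m=n/2$, so (H3) holds and $\delta\le\sqrt{\log p/n}+2/n$. In case (iii), $\delta\le(1+\gamma)\sqrt{\log p/n}$, and (H2) holds when $C$ is large. In these last two cases Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{The bias term}

Under the assumptions of (a), $\delta\sim s/p\to0$ and $m=o(p/s)=o(\sqrt n)$. Thus we are in Case 2 above, and $\eps=o(s/p)$ by Eq.~\eqref{eq:eps}. W.h.p.\ $1/r\le Cs/p$, and so $\|h\|=m/r\le Cs/(1+\alpha)\to0$. Consequently the eigenvalues of $A/m$ and $K/\tr K$ agree up to a uniform factor $1+o(1)$. The two matrices have the same eigenvectors.

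Let $\psi=\|h\|_F/\tr h$. We have $\tr K=np(1+o_P(1))$, $\E\tr K^2=n(n+1)\tr S^2+np^2$ and $\tr S^2\le s^2+p$. Hence
\[
\psi^2=O_P(s^2/p^2+1/p+1/n)=o_P(s/p).
\]
By the last assertion of Lemma~\ref{lem:haar}, $\eta^2=o_P(s/p)$ as well.

Let $w_0$ be the leading unit eigenvector of $S$. Write $\beta_w$ for the value of $\beta$ associated with a vector $w$. By Eqs.~\eqref{eq:quad} and \eqref{eq:expansion}, uniformly over $w\in\{w_0,e_1,\dots,e_p\}$,
\[
w^TWw/w^TSw=1-2\beta_w+o_P(s/p).
\]
Since $K\succeq X^Tw_0w_0^TX$,
\[
\beta_{w_0}\ge(1-o_P(1))\|X^Tw_0\|^2/\tr K=(1-o_P(1))s/p .
\]
On the other hand, $\sum_j\|X^Te_j\|^2\beta_{e_j}=\tr(AK)/m=(1+o_P(1))\psi^2\tr K$, and $\|X^Te_j\|^2=n(1+o_P(1))$ uniformly in $j$. So the average of the $\beta_{e_j}$ is $o_P(s/p)$, and $\tr W/p=1+o_P(s/p)$. We conclude that
\[
w_0^T(S-\Sa)w_0\ge(2-o_P(1))s^2/p .
\]
The left side is at most $k\err(\Sa)\le2s\err(\Sa)$, which gives the first claim. By Theorem~\ref{thm:main}, w.h.p.\ no entry of the leading block is removed by a threshold $t\le1/4$. Since $w_0$ is supported on that block, the second claim follows.

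\subsection{The edge of the existence range}

For (b), let $S$ be proportional to $\diag(I_{n-1},\varsigma I_{p-n+1})$. Fix $n,p$ and $G$, and first let $\alpha\downarrow p/n-1$. Then $m\uparrow n$ and $\lambda\downarrow0$. Apply Eq.~\eqref{eq:nuc} to $(I-A,D^{-1})$, for which $\kappa n=n-m$. Since $\bar\ell\le\|R\|$, it gives $\|R-I\|\le(n-m)(1+\|R\|)$, so $R\to I$. By Eq.~\eqref{eq:bal} and $I-A=\lambda(K+\lambda I)^{-1}$, the normalized weights $d_i/\sum_jd_j$ tend to $(K^{-1})_{ii}/\tr K^{-1}$.

Next let $\varsigma\downarrow0$. Then $K^{-1}/\tr K^{-1}\to\phi\phi^T$, where $\phi$ is a unit vector orthogonal to the first $n-1$ rows of $G$. With a random sign, $\phi$ is uniform on the sphere and independent of the other rows. We can therefore choose $\varsigma$, and then $\alpha$ with $m\ge n/2$, depending only on $n$ and $p$, so that with probability at least $1-1/n$,
\[
|W_{jj}/S_{jj}-Z_j|\le1/n\quad\text{for all }j\ge n,\qquad\text{where } Z_j=\sum_i\phi_i^2G_{ji}^2 .
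\]

Let $i_*$ maximize $\phi_i^2$, and let $j_*\ge n$ maximize $G_{ji_*}^2$. With probability tending to one, $\phi_{i_*}^2\ge\log n/n$ and $G_{j_*i_*}^2\ge\log p$. Given $\phi$ and $j_*$, the other entries of row $j_*$ are independent standard Gaussians. Hence
\[
Z_{j_*}\ge1+\frac{\log n\log p}{n}-O_P(n^{-1/2}),\qquad Z_n=1+O_P(n^{-1/2}).
\]
The ratio of $W_{j_*j_*}/S_{j_*j_*}$ to $W_{nn}/S_{nn}$ is unchanged when $W$ is replaced by $\Sa$. It follows that $\err(\Sa)\ge c\min(1,\log n\log p/n)$ with probability tending to one. Meanwhile $\delta\le\sqrt{\log p/n}+2/n\to0$, and $\log n\sqrt{\log p/n}\to\infty$. \qed

\section{Summary and Discussion}

Thresholding Tyler's estimator achieves the Gaussian rate for sparse shape matrices without any proportionality between $p$ and $n$, and without a bound on $\|S\|$. The choice $1+\alpha=\max(1,2p/n)$ works whenever $\log p\le cn$. Very large values of $\alpha$ cause a bias, which matters only if $\|S\|$ is also large.

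Several questions remain. Theorem~\ref{thm:main} says nothing when (H1)--(H3) all fail. Theorem~\ref{thm:lower}(b) shows that its conclusion can be false there, but that example concerns relative entrywise error and does not rule out a good spectral norm bound. When $0<\alpha<1$ and $n\gg p^2$, the term $1/p$ in $\delta$ is not sharp uniformly in $\alpha$, since it disappears at $\alpha=0$. We have not determined the exact dependence on $\alpha$ in that range. We also prove no new minimax lower bound for $p$ comparable to $n$.

Finally, the proof relies on the orthogonal invariance of a Gaussian data matrix. Lemmas~\ref{lem:dual} and \ref{lem:linear} are deterministic, and may help to extend the results to the non-elliptical models of \citet{RKN} or to contaminated samples.

\appendix
\section{Supplementary Details}

\subsection{Proof of Lemma~\ref{lem:haar}}\label{app:haar}

\emph{(G1).} Let $g$ be a standard Gaussian vector of dimension $n$ or $n-1$. With probability at least $1-Cn^{-\nu-3}$ we have $\|g\|^2=n(1+O(\sqrt{\log n/n}))$ and $\max_ig_i^2\le C\log n$, and at least $3n/4$ coordinates satisfy $|g_i|\ge1/5$. With the same probability, $\frac1n\sum_ig_i^6\le16$ and $\frac1n\sum_ig_i^4=3+O(\sqrt{\log n/n})$. These last two bounds follow from Bernstein's inequality after truncating $g_i^2$ at $C\log n$. On this event $g^2/\|g\|^2$, padded with a zero if needed, is spread.

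Each column of $O$ has the law of $g/\|g\|$. The law of $A$ is invariant under conjugation by orthogonal matrices that fix $e_i$, so $(A_{ij})_{j\neq i}$ is rotationally invariant in $\R^{n-1}$. A union bound gives (G1) and the first claim of (G2).

\emph{(G2).} Given $o_a$, the column $o_b$ is uniform on the unit sphere of $o_a^\perp$. Apply Lemma~\ref{lem:conc}(b) with $t=C\log n$, $\Gamma=n\diag(o_a^2)$ and $w=no_a^3$. By (G1), $\|\Gamma\|_F^2\le Cn$, $\|\Gamma\|\le C\log n$, $\|w\|\le C$ and $\tr(\Pi\Gamma)=n-O(1)$. This gives the other two claims.

\emph{(G3).} Each $A_{ii}$ has the law of $\theta^Th\theta$ for a uniform unit vector $\theta$, and so is almost surely positive. Since $\|h\|=\kappa n/r$ and $\|h\|_F\le\kappa n/\sqrt r$, Lemma~\ref{lem:conc}(b) gives the bound on $\zeta_i-1$. As $r\ge\kappa n$, it implies $|A_{ii}-\kappa|\le C\sqrt{\log n/n}$, and so $A_{ii}\le3/4$.

\emph{(G4).} Let $\pi_a=h_{aa}/\tr h\le1/r$ and $Q=\sum_a\pi_ag_a^2$, with $g\sim N(0,I_n)$. Then $\zeta_i$ has the law of $nQ/\|g\|^2$, and this ratio is independent of $\|g\|$. By concavity of the logarithm,
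\[
\E e^{-tQ}=\prod_a(1+2t\pi_a)^{-1/2}\le(1+2t/r)^{-r/2}.
\]
Integrate against $t^{k-1}/(k-1)!$ and use $\E(\|g\|^2/n)^{-k}\ge1$. For integers $1\le k\le r/4$ this gives
\[
\E\zeta_i^{-k}\le\E Q^{-k}\le\prod_{j=1}^k\frac r{r-2j}\le2^k .
\]
Markov's inequality with $k=\lfloor r/4\rfloor$ shows that w.h.p.\ $\min_i\zeta_i\ge\frac12n^{-C/r}$. This is at least $n^{-1/10}$ when $r_0$ is large.

Let $\psi=\|h\|_F/\tr h\le r^{-1/2}$. The centered Gaussian quadratic form $Q-\|g\|^2/n$ has variance at most $2\psi^2$. Hence, by the same independence,
\[
\E(\zeta_i-1)^8\le\E(Q-\|g\|^2/n)^8\le C\psi^8 .
\]
Writing $\zeta_i-1/\zeta_i=(\zeta_i-1)(1+1/\zeta_i)$ and applying Cauchy--Schwarz gives $\E\eta^4\le C\psi^4$.

It remains to show that $\eta$ concentrates. Let $\tilde\eta$ be defined as $\eta$ is, but with each $\zeta_i$ clipped to $[n^{-1/10},n^{1/10}]$. Then $\tilde\eta\le\eta$, and w.h.p.\ equality holds, by (G3) and the lower bound just proved. The map $O\mapsto(\sqrt{\zeta_i})_i$ is $\sqrt{n/r}$-Lipschitz from the Frobenius norm to the Euclidean norm. The function $x^2-x^{-2}$ is $4n^{3/20}$-Lipschitz on $[n^{-1/20},n^{1/20}]$, and $\|\cdot\|_{(4)}\le n^{-1/4}\|\cdot\|$. Thus $\tilde\eta$ is $4n^{-1/10}\sqrt{n/r}$-Lipschitz in $O$. By Lemma~\ref{lem:conc}(a), w.h.p.
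\[
\tilde\eta\le\E\eta+Cn^{-1/10}\sqrt{\log n/r}\le Cr^{-1/2}. \qed
\]

\subsection{Proof of Lemma~\ref{lem:beta}}\label{app:beta}

(a) Since $\|A\|\le1$, the ratio is at most $1/m=(1+\alpha)/p$. The nonzero eigenvalues of $A$ are the images of those of $K$ under $x\mapsto x/(x+\lambda)$, so the ratio is also at most $\|K\|/\tr K$. Chevet's inequality and Gaussian concentration \citep{Vershynin} give $\|K\|\le C(p+n\|S\|)$ with probability at least $1-e^{-cn}$. With the same probability $\tr K\ge np/2$. Hence the ratio is at most $C(1/n+\|S\|/p)$, and the claim follows.

(b) If $\alpha=0$, then $(I-A)z=0$. Otherwise $I-A=\lambda N$, where $N=(K+\lambda I)^{-1}$. Let $g=X^Tw/\sqrt{w^TSw}$, which is a standard Gaussian vector. Let $\Pi$ be the projection of $\R^p$ onto $(Sw)^\perp$. The matrix $\Pi X$ is uncorrelated with $g$, and hence independent of it.

The matrix $K$ is the sum of $K_1=X^T\Pi X$ and a positive semidefinite matrix of rank one. Let $\vartheta_1\le\dots\le\vartheta_n$ be the eigenvalues of $K_1$, and let $\phi_1,\dots,\phi_n$ be corresponding orthonormal eigenvectors. By monotonicity and interlacing, for every $\lambda>0$,
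\[
N\preceq(K_1+\lambda I)^{-1},\qquad\tr N\ge\sum_{k\ge2}\frac1{\vartheta_k+\lambda}.
\]
Put $g_k=\phi_k^Tg$, and split $g$ into $g_1\phi_1$ and the remainder. Then
\[
g^TNg\le2g_1^2\tr N+2\sum_{k\ge2}\frac{g_k^2}{\vartheta_k+\lambda}\le4\max_kg_k^2\cdot\tr N .
\]
The $g_k$ are independent standard Gaussians. With probability at least $1-Cne^{-L}$ we have $\max_kg_k^2\le2L$ and $\|g\|^2\ge n/2$. Since $z=g/\|g\|$, the claim follows. \qed

\end{document}
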